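\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\cochord}{cochord}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\bx}{box}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Cr}{Cr}
\newcommand{\HH}{\mathcal{H}}

\title[Fractional coverings and regularity]{Fractional coverings and\\ Castelnuovo-Mumford regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Woodroofe bounded the regularity of an edge ideal by the co-chordal cover number. We bound it using only a fractional cover, with no dependence on the size of the graph or on the number of subgraphs used. Regularity is bounded by a function of the fractional co-chordal cover number and the clique number, and also by a function of the fractional boxicity of the complement. For bipartite graphs a still smaller parameter suffices. For Cohen-Macaulay graphs we obtain the optimal linear bound.
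\end{abstract}
\maketitle

\section{Introduction and background}

Fix a field $k$. For a finite simple graph $G$, write $R$ for the polynomial ring over $k$ on the vertices of $G$, and $I(G)\subseteq R$ for the edge ideal. A graph is \emph{co-chordal} if its complement is chordal, and $\cochord G$ is the least number of co-chordal subgraphs that cover $E(G)$. Woodroofe \cite[Theorem 1]{W} proved that
\begin{equation}\label{eq:W}
\reg(R/I(G))\le \cochord G .
\end{equation}
This inequality has since been extended to powers of edge ideals \cite{SY}. B{\i}y{\i}ko\u{g}lu and Civan have given a recursively defined upper bound \cite{BC3}, as well as bounds by the induced matching number times a factor that grows with the degree or the number of vertices \cite{BC1,BC2}.

Our aim is to relax the cover in \eqref{eq:W} to a fractional one. A \emph{fractional co-chordal cover} gives a weight $x_H\ge0$ to each co-chordal subgraph $H$, so that the subgraphs containing any one edge have total weight at least $1$. Let $\cochord_fG$ be the minimum of $\sum x_H$. Greedy rounding \cite{Lo1} turns \eqref{eq:W} into
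\[
\reg(R/I(G))\le(1+\ln|E(G)|)\cochord_fG,
\]
and we know of no better estimate in terms of $\cochord_f$ in the literature. Rounding cannot remove the dependence on the size of $G$, since there are bipartite graphs with $\cochord_fG\le3$ and $\cochord G$ arbitrarily large (Example~\ref{ex:gap}).

We charge each co-chordal subgraph $H$ the \emph{leafage} $\lambda(H)$ of its complement, and let $\cochord_\lambda G$ be the minimum of $\sum\lambda(H)x_H$ over fractional co-chordal covers. The definition of $\lambda$ is recalled below. It is at most the clique number $\omega(H)$, and it equals $2$ if $H$ is a co-interval graph.

\begin{thm}\label{thm:main}
If $G_0,G_1$ are subgraphs of $G$ with $E(G)=E(G_0)\cup E(G_1)$, then over any field
\[
\reg(R/I(G))<\cochord G_0+\tfrac12\cdot4^{\cochord_\lambda G_1}.
\]
In particular, every graph $G$ satisfies
\[
\reg(R/I(G))<\tfrac12\cdot4^{\,\omega(G)\cochord_fG}
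\quad\text{and}\quad
\reg(R/I(G))<\tfrac12\cdot16^{\,\bx_f\overline G},
\]
where $\bx_f$ is the fractional boxicity.
\end{thm}

Taking $G_1$ edgeless gives back \eqref{eq:W}. The new content is the case where $G_0$ is edgeless. It says, for instance, that if every edge of a triangle-free graph lies in at least $\varepsilon s$ of some $s$ co-chordal subgraphs, then the regularity is less than $16^{1/\varepsilon}$, however large $s$ is.

For bipartite graphs, the sets of edges in the cover need not even be co-chordal. Let $\theta_f(G)$ be the least weight of a fractional cover of $E(G)$ by sets of edges, none of which contains two edges forming an induced matching of $G$. This is the fractional clique cover number of the square of the line graph, the graph $G^*$ of \cite[Section 4.2]{W}. Since the complement of two disjoint edges is a $4$-cycle, we have $\theta_f(G)\le\cochord_fG\le\cochord G$.

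\begin{thm}\label{thm:bip}
If $G$ is bipartite, then $\reg(R/I(G))<\frac12\cdot4^{\theta_f(G)}$.
\end{thm}

In the Cohen-Macaulay case we can determine the optimal linear bound, and the clique number plays no role.

\begin{thm}\label{thm:CM}
If $R/I(G)$ is Cohen-Macaulay, then $\reg(R/I(G))\le2\cochord_fG$. The constant $2$ cannot be lowered.
\end{thm}

We do not know whether the inequality of Theorem~\ref{thm:CM} holds for every graph. Theorems~\ref{thm:main} and~\ref{thm:bip} fall short of it: their bounds are exponential, and the general bound involves leafage or clique number.

Section~\ref{sec:proof} proves Theorem~\ref{thm:main} by way of a statement about arbitrary simplicial complexes. Section~\ref{sec:ex} gives examples. Section~\ref{sec:app} contains the proofs of Theorems~\ref{thm:bip} and~\ref{thm:CM}, and an application to projective dimension.

\subsection{Terminology and notation}

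Subgraphs in a cover are taken to be spanning and to have at least one edge. All cover numbers of an edgeless graph are $0$.

By Gavril's theorem \cite{Ga}, $H$ is co-chordal if and only if there are a tree $T$ and subtrees $T_v$, for $v\in V(H)$, such that $uv\in E(H)$ exactly when $T_u\cap T_v=\emptyset$. We write $\lambda(H)$ for the least possible number of leaves of $T$, which is the leafage of $\overline H$ \cite{LMW}. One may take for $T$ a clique tree of $\overline H$. Each leaf of a clique tree contains a vertex lying in no other maximal clique, and these vertices are pairwise adjacent in $H$. Thus $\lambda(H)\le\omega(H)$. The co-interval graphs are those for which $T$ can be a path, and $\bx_f\overline G$ is the least weight of a fractional cover of $E(G)$ by co-interval subgraphs \cite{Ka}. Therefore
\begin{equation}\label{eq:lambda}
\cochord_\lambda G\le\omega(G)\cochord_fG,\qquad\cochord_\lambda G\le2\bx_f\overline G.
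\end{equation}

A \emph{complex} $\Delta$ on a finite set $V$ is a family of subsets of $V$ closed under taking subsets. We allow the void complex, and we allow elements of $V$ that lie in no face. Facets are maximal faces, and $\Delta[W]$ is the induced subcomplex on $W$. We grade the augmented chain complex $\mathcal C(\Delta)$ by the cardinality of faces, so that its homology is
\[
\HH_r(\Delta)=\tilde H_{r-1}(\Delta;k).
\]
Let $\Ind G$ be the complex of independent sets of $G$. By Hochster's formulas \cite{St}, $\reg(R/I(G))$ is the largest $r$ such that $\HH_r$ is nonzero on some induced subcomplex of $\Ind G$. It is also the largest $r$ such that $\HH_r$ is nonzero on some link in $\Ind G$.

A \emph{set coloring} of a graph consists of a finite set $\Omega$ with a nonnegative measure $\mu$, and a subset $S(e)\subseteq\Omega$ for each vertex $e$, such that adjacent vertices receive disjoint sets. The \emph{fractional chromatic number} $\chi_f$ is the least value of $\mu(\Omega)$ among set colorings with $\mu(S(e))\ge1$ for all $e$.

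\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $\Delta$ be a complex on $V$. The \emph{crossing graph} $\Cr(\Delta)$ has as vertices the pairs $(w,F)$ with $F$ a facet and $w\in V\setminus F$. Two pairs $(w,F)$ and $(w',F')$ are adjacent if $w\in F'$ and $w'\in F$. This is an analogue of the graph of critical pairs of a poset \cite{FT}. Its cliques correspond to the comatchings of Pohoata, Yang and Zhang \cite{PYZ}, who showed that the largest size of a comatching is not an upper bound for the Leray number. We show that the fractional chromatic number does control homology.

\begin{thm}\label{thm:cross}
If $\HH_r(\Delta)\ne0$ with $r\ge1$, then $r+2<\frac38\cdot4^{\chi_f(\Cr(\Delta))}$.
\end{thm}

The proof divides a homology class into a base and a fiber, in the spirit of Hurewicz's theorem on dimension-lowering maps. The spectral sequence used for this is standard; see \cite{KM,KM2} for related arguments. What needs care is to obtain a suitable fiber for \emph{every} vertex of the crossing graph of the base.

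\subsection{Dividing a homology class}

Given $A\subseteq V$ and $\sigma\subseteq A$, put
\[
\Delta_\sigma=\{\rho\subseteq V\setminus A:\sigma\cup\rho\in\Delta\}.
\]
For $C\subseteq A$ and $w\in A\setminus C$, put
\[
W(C,w)=\{u\in V\setminus A:\text{some facet of $\Delta$ contains $C\cup\{u\}$ but not $w$}\}.
\]
We abbreviate $\sigma\cup\{w\}$ to $\sigma w$.

\begin{lem}\label{lem:key}
Suppose that $\HH_{p+q}(\Delta)\ne0$, where $p,q\ge1$. Then there are sets $X\subseteq A\subseteq V$ and a complex $\Gamma$ on $X$ with the following properties.
\begin{enumerate}
\item $\HH_{p-1}(\Gamma)\ne0$.
\item For each facet $C$ of $\Gamma$ and each $w\in X\setminus C$, there is a set $\sigma$ with $Cw\subseteq\sigma\subseteq A$ such that $\HH_q$ or $\HH_{q-1}$ of $\Delta_\sigma[W(C,w)]$ is nonzero.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1: the choice of $A$.} Fix a nonzero class $\zeta\in\HH_{p+q}(\Delta)$. For $A\subseteq V$, let $j(A)$ be the least $j$ such that $\zeta$ is represented by a cycle whose faces each have at most $j$ elements in $A$. Then $j(\emptyset)=0$ and $j(V)=p+q$, and adding an element to $A$ raises $j(A)$ by at most $1$. So we may fix $A$ with $j(A)=p$.

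By a \emph{system} $N$ we mean vector spaces $N_\sigma$, for $\sigma\subseteq A$, with compatible linear maps $N_\sigma\to N_\tau$, written $y\mapsto y|_\tau$, for $\tau\subseteq\sigma$. Let $K(N)$ be the chain complex with $K(N)_j=\bigoplus_{|\sigma|=j}N_\sigma$, whose differential is the usual alternating sum of these maps. The functor $K$ is exact. The spaces $M_\sigma=\HH_q(\Delta_\sigma)$ form a system, through the inclusions $\Delta_\sigma\subseteq\Delta_\tau$.

Filter $\mathcal C(\Delta)$ by the number of elements that a face has in $A$. In the resulting spectral sequence, the row $(E^1_{*,q},d^1)$ is $K(M)$. As $j(A)=p$, the class $\zeta$ gives a nonzero element of $E^\infty_{p,q}$. Hence
\[
H_p(K(M))=E^2_{p,q}\ne0.
\]

\emph{Step 2: the choice of $X$ and $\Gamma$.} Choose a basis of $M_Y$ for every $Y\subseteq A$. List all of these basis elements as $m_1,\dots,m_L$, with $m_l\in M_{Y_l}$, in such a way that $|Y_1|\ge\dots\ge|Y_L|$. Define subsystems $0=N^0\subseteq\dots\subseteq N^L=M$ by
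\[
N^i_\sigma=\operatorname{span}\{m_l|_\sigma:l\le i,\ \sigma\subseteq Y_l\}.
\]
By the long exact sequences in homology, $H_p(K(N^i/N^{i-1}))\ne0$ for some $i$. Write $m=m_i$, $X=Y_i$ and $N=N^{i-1}$. Our ordering guarantees that
\begin{equation}\label{eq:big}
N_Y=M_Y\quad\text{whenever }|Y|>|X|.
\end{equation}
Let
\[
\Gamma=\{\sigma\subseteq X:m|_\sigma\in N_\sigma\}.
\]
This is a complex, since $N$ is a subsystem. The space $(N^i/N)_\sigma$ has basis $m|_\sigma$ if $\sigma\in2^X\setminus\Gamma$, and is zero otherwise. So $K(N^i/N)\cong\mathcal C(2^X)/\mathcal C(\Gamma)$. Since this has homology in degree $p\ge1$, the set $X$ is nonempty, and thus $\mathcal C(2^X)$ is acyclic. Therefore $\HH_{p-1}(\Gamma)\cong H_p(K(N^i/N))\ne0$, which is (1).

\emph{Step 3: the fibers.} Suppose that (2) fails for $C$ and $w$, and write $W=W(C,w)$. Consider any $\tau$ with $C\subseteq\tau\subseteq A\setminus\{w\}$. If $\rho\in\Delta_\tau$, then $\tau\cup\rho$ lies in a facet of $\Delta$. If that facet contains $w$ then $\rho\in\Delta_{\tau w}$, and otherwise $\rho\subseteq W$. Hence
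\[
\Delta_\tau=\Delta_{\tau w}\cup\Delta_\tau[W],\qquad
\Delta_{\tau w}\cap\Delta_\tau[W]=\Delta_{\tau w}[W].
\]
By assumption, $\HH_q$ and $\HH_{q-1}$ vanish on this intersection. The Mayer-Vietoris sequence now shows that the inclusions induce an isomorphism
\[
M_{\tau w}\oplus\HH_q(\Delta_\tau[W])\xrightarrow{\ \cong\ }M_\tau .
\]
Let $\pi_\tau\colon M_\tau\to M_{\tau w}$ be the projection to the first summand. The isomorphism is natural in $\tau$, so
\begin{equation}\label{eq:pi}
\pi_C(y|_C)=y\quad(y\in M_{Cw}),\qquad
\pi_C(y|_C)=(\pi_\tau y)|_{Cw}\quad(y\in M_\tau).
\end{equation}

We claim that $\pi_C(N_C)\subseteq N_{Cw}$. Take a spanning element $m_l|_C$, where $l<i$ and $C\subseteq Y_l$. If $w\in Y_l$, then $\pi_C(m_l|_C)=m_l|_{Cw}\in N_{Cw}$ by \eqref{eq:pi}. If $w\notin Y_l$, then $\pi_C(m_l|_C)=(\pi_{Y_l}m_l)|_{Cw}$. Here $\pi_{Y_l}m_l$ lies in $M_{Y_lw}$, which equals $N_{Y_lw}$ by \eqref{eq:big} because $|Y_l|\ge|X|$. The claim follows.

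Since $C\in\Gamma$, we have $m|_C\in N_C$, and so $m|_{Cw}=\pi_C(m|_C)\in N_{Cw}$. Then $Cw\in\Gamma$, contradicting the maximality of $C$.
\end{proof}

\subsection{Coloring the crossing graph}

\begin{prop}\label{prop:ind}
Let $n\ge0$, and suppose that $\HH_r(\Delta)\ne0$ for some $r\ge r_n:=3\cdot2^n-2$. Then every set coloring $(\Omega,\mu,S)$ of $\Cr(\Delta)$ has a vertex $e$ with
\[
\mu(S(e))\le\frac{2}{n+4}\,\mu(\Omega).
\]
\end{prop}

\begin{proof}
We induct on $n$. If $n=0$, then $r\ge1$, so $\Delta$ has two distinct facets $F,F'$. Choose $w\in F'\setminus F$ and $w'\in F\setminus F'$. The pairs $(w,F)$ and $(w',F')$ are adjacent, so one of their sets has measure at most $\mu(\Omega)/2$.

Assume the statement for $n$, put $g=2/(n+4)$, and let $r\ge r_{n+1}=2r_n+2$. We may suppose that $\mu(\Omega)=1$, the case $\mu(\Omega)=0$ being trivial. Apply Lemma~\ref{lem:key} with $p=r_n+1$ and $q=r-p\ge r_n+1$.

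For a vertex $(w,C)$ of $\Cr(\Gamma)$, define
\[
S'(w,C)=\bigcup\{S(w,F):F\text{ a facet of }\Delta,\ C\subseteq F,\ w\notin F\}.
\]
Adjacency of pairs is preserved when their second entries are enlarged in this way, so $S'$ is a set coloring of $\Cr(\Gamma)$. Since $\HH_{r_n}(\Gamma)\ne0$, induction provides $(w,C)$ such that $B=S'(w,C)$ has measure $\beta\le g$.

Let $\sigma$ be given by Lemma~\ref{lem:key}(2) for this pair, and regard $\Sigma=\Delta_\sigma[W]$ as a complex on $W=W(C,w)$. Then $\HH_{r'}(\Sigma)\ne0$ for some $r'\ge r_n$. If $(u,D)$ is a vertex of $\Cr(\Sigma)$, then the maximality of $D$ implies that no facet of $\Delta$ containing $\sigma\cup D$ contains $u$. So we may define
\[
S''(u,D)=\Bigl(\bigcup\{S(u,F):F\text{ a facet of }\Delta,\ \sigma\cup D\subseteq F\}\Bigr)\setminus B .
\]
As before, this is a set coloring of $\Cr(\Sigma)$, now in the measure space $\Omega\setminus B$. Induction provides $(u,D)$ with $\mu(S''(u,D))\le g(1-\beta)$.

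Choose a facet $F_1$ of $\Delta$ containing $\sigma\cup D$. As $u\in W$, there is also a facet $F_2$ that contains $C\cup\{u\}$ and omits $w$. We have $w\in\sigma\subseteq F_1$ and $u\in F_2$, so $(u,F_1)$ and $(w,F_2)$ are adjacent in $\Cr(\Delta)$. Their sets are therefore disjoint, and both lie in $B\cup S''(u,D)$. Thus
\[
\mu(S(u,F_1))+\mu(S(w,F_2))\le\beta+g(1-\beta)\le2g-g^2.
\]
One of the two sets has measure at most
\[
g-\frac{g^2}{2}=\frac{2(n+3)}{(n+4)^2}<\frac2{n+5}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cross}]
Let $t=\chi_f(\Cr(\Delta))$, and choose $n\ge0$ with $r_n\le r<r_{n+1}$. Proposition~\ref{prop:ind} gives $1\le2t/(n+4)$, that is, $n\le2t-4$. Hence $r+2<3\cdot2^{n+1}\le3\cdot2^{2t-3}$.
\end{proof}

\subsection{From covers to colorings}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Kalai and Meshulam \cite[Theorem 1.2]{KM} proved that
\[
\reg(R/(I+J))\le\reg(R/I)+\reg(R/J)
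\]
for squarefree monomial ideals $I$ and $J$. In view of this, \eqref{eq:W} and \eqref{eq:lambda}, it is enough to prove that $r<\frac12\cdot4^t$, where $r=\reg(R/I(G))$ and $t=\cochord_\lambda G$. We may assume that $r\ge1$. Choose $U\subseteq V(G)$ such that $\Delta=\Ind G[U]$ has $\HH_r(\Delta)\ne0$. By Theorem~\ref{thm:cross}, it suffices to show that $\chi_f(\Cr(\Delta))\le t$.

Take a fractional cover $(x_H)$ with $\sum\lambda(H)x_H=t$. Represent each $H$ by subtrees $T^H_v$ of a tree $T^H$ with $\lambda(H)$ leaves. Let $\Omega$ consist of the pairs $(H,z)$ with $z$ a leaf of $T^H$, and give $(H,z)$ the measure $x_H$. Then $\mu(\Omega)=t$. Writing $d$ for distance in $T^H$, put
\[
S(w,F)=\{(H,z):d(z,T^H_w)>d(z,T^H_v)\text{ for all }v\in F\}.
\]
If $w\in F'$ and $w'\in F$, then $S(w,F)$ and $S(w',F')$ impose opposite inequalities on $w$ and $w'$. So $S$ is a set coloring of $\Cr(\Delta)$.

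Fix a vertex $(w,F)$ of $\Cr(\Delta)$. Since $F$ is a maximal independent set of $G[U]$, there is $b\in F$ with $wb\in E(G)$. Consider any $H$ containing the edge $wb$. The subtrees $T_v^H$ with $v\in F$ meet pairwise, so by the Helly property they share a node $y$. As $y\in T^H_b$, we have $y\notin T^H_w$. Prolong the path from $T^H_w$ to $y$ until it ends at a leaf $z$. Then
\[
d(z,T^H_w)>d(z,y)\ge d(z,T^H_v)\qquad\text{for all }v\in F,
\]
so $(H,z)\in S(w,F)$. It follows that $\mu(S(w,F))\ge\sum_{H\ni wb}x_H\ge1$.
\end{proof}

\section{Lower bounds and simple examples}\label{sec:ex}

Our first example shows that one cannot simply replace $\cochord$ by $\cochord_f$ in \eqref{eq:W}.

\begin{example}\label{ex:cycle}
Let $n\ge4$, and label the cycle $C_n$ by $\mathbb Z/n$. The first $n-3$ edges of the zigzag path $1,-1,2,-2,\dots$ triangulate the $n$-gon, and the differences of their endpoints are $2,3,\dots,n-2$. Any given diagonal therefore occurs in at most two of the $n$ rotations of this triangulation. A triangulated polygon is chordal. Giving the complement of each rotation the weight $1/(n-2)$, we obtain $\cochord_f\overline{C_n}\le n/(n-2)$.

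Now let $G$ be the disjoint union of $m$ copies of $\overline{C_n}$. Then $\Ind G$ is a join of $m$ circles, and so is a $(2m-1)$-sphere. Hence $R/I(G)$ is Cohen-Macaulay, and
\[
\reg(R/I(G))=2m,\qquad\cochord_fG\le\frac{mn}{n-2}.
\]
\end{example}

The next two examples show that $\cochord G$ can be unbounded while the bounds of Theorems~\ref{thm:main}--\ref{thm:CM} stay bounded. The first is a translation of a classical example from the dimension theory of posets \cite{BS,Sp}.

\begin{example}\label{ex:gap}
Let $G_n$ be the bipartite graph with parts $[n]$ and $\binom{[n]}2$, in which $i$ is adjacent to $e$ when $i\notin e$. Given a linear order on $[n]$, keep those edges $ie$ for which $i$ exceeds both elements of $e$. The neighborhoods of the elements of $[n]$ are then nested, so this subgraph is co-chordal. Each edge is kept by one third of the orders, and so $\cochord_fG_n\le3$.

Conversely, the neighborhoods of the elements of $[n]$ are nested in every co-chordal subgraph of $G_n$. Ordering $[n]$ by these neighborhoods shows that the subgraph lies in one of those just described. Given $s$ linear orders and $n>2^{2^{s-1}}$, repeated use of the Erd\H{o}s-Szekeres theorem yields three elements that are monotone in all $s$ orders. The edge from the middle one to the pair formed by the other two is not covered. Thus $\cochord G_n\ge\log_2\log_2n$.
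\end{example}

\begin{example}\label{ex:whisker}
Let $G$ be the complement of the Kneser graph of $m$-subsets of a $3m$-set, and form $G'$ by attaching a pendant edge at each vertex. Then $R/I(G')$ is Cohen-Macaulay \cite{Vi}. By \cite[Lemma 21]{W} and Lov\'asz's theorem \cite{Lo2}, we have $\cochord G'=\chi(\overline G)=m+2$. On the other hand, the edges of $G'$ meeting a clique of $G$ form a split graph, which is co-chordal. The $3m$ cliques consisting of all sets that contain a fixed point, each with weight $1/m$, show that $\cochord_fG'\le3$.
\end{example}

\section{Applications}\label{sec:app}

\subsection{Bipartite graphs}

\begin{proof}[Proof of Theorem \ref{thm:bip}]
Let $r=\reg(R/I(G))$. If $r\le1$ the statement is clear, since $\theta_f(G)\ge1$ whenever $G$ has an edge. Otherwise, pass to an induced subgraph with $\HH_r(\Ind G)\ne0$, which does not increase $\theta_f$. Its parts $P$ and $Q$ are nonempty. Let $\Delta$ be the complex on $P$ generated by the sets $P\setminus N(b)$ for $b\in Q$.

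We recall why $\HH_{r-1}(\Delta)\cong\HH_r(\Ind G)$ (compare \cite{NR}). The complex $\Ind G$ is the union of the simplex $2^P$ and of the stars of the vertices in $Q$. Every intersection of these stars is a cone, so their union is acyclic. That union meets $2^P$ in $\Delta$, and Mayer-Vietoris gives the isomorphism.

For each facet $F$ of $\Delta$, choose $b_F\in Q$ with $F=P\setminus N(b_F)$. Send the vertex $(w,F)$ of $\Cr(\Delta)$ to the edge $wb_F$ of $G$. Adjacent vertices go to edges that form an induced matching. Hence $\chi_f(\Cr(\Delta))\le\theta_f(G)$, and Theorem~\ref{thm:cross} gives $r+1<\frac38\cdot4^{\theta_f(G)}$.
\end{proof}

Theorem~\ref{thm:bip} does not extend to all graphs. There are graphs of arbitrarily large regularity with no induced matching of size two \cite{CKV}, and these have $\theta_f=1$.

\subsection{Cohen-Macaulay graphs}

Here a double count replaces the induction of Section~\ref{sec:proof}.

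\begin{proof}[Proof of Theorem \ref{thm:CM}]
We may assume that $r=\reg(R/I(G))\ge1$. Take a link $\Lambda$ in $\Ind G$ with $\HH_r(\Lambda)\ne0$. By Reisner's criterion \cite{St}, links in a Cohen-Macaulay complex have homology only in their top dimension, so no face of $\Lambda$ has more than $r$ elements. Let $Z$ be the support of a nonzero cycle in $\mathcal C_r(\Lambda)$, and let
\[
P=\{(\rho,a):a\notin\rho,\ \rho\cup\{a\}\in Z\},\qquad\text{so that }|P|=r|Z|.
\]
Because $Z$ supports a cycle, each $\rho$ that occurs in $P$ occurs at least twice. So there is a permutation $(\rho,a)\mapsto(\rho,a')$ of $P$ without fixed points. The set $\rho\cup\{a,a'\}$ is too large to be a face of $\Lambda$, and hence $aa'$ is an edge of $G$.

Let $H$ be a co-chordal subgraph of $G$. Fix a perfect elimination order of $\overline H$, that is, an order in which the later neighbors of each vertex form a clique of $\overline H$. Call $(\rho,a)$ \emph{leading} if $a$ precedes every element of $\rho$. Exactly $|Z|$ members of $P$ are leading. If neither $(\rho,a)$ nor $(\rho,a')$ is leading, then $a$ and $a'$ are both later $\overline H$-neighbors of the first element of $\rho$, and so $aa'\notin E(H)$. Thus at most $2|Z|$ members of $P$ have $aa'\in E(H)$.

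Summing over a fractional cover $(x_H)$ gives $r|Z|\le2|Z|\sum x_H$, as required. Example~\ref{ex:cycle}, with $n\to\infty$, shows that the constant is best possible.
\end{proof}

\subsection{Projective dimension and fractional order dimension}

Let $I$ be a monomial ideal in a polynomial ring $R$, and let $L_I$ be its lcm-lattice. The order dimension of $L_I$ is known to bound $\pd(R/I)$ from above; see \cite{KS}. The \emph{fractional dimension} $\dim_fL_I$ \cite{BS} is the least total weight of a weighting of the linear extensions such that, for each ordered incomparable pair $(x,y)$, the extensions placing $x$ above $y$ have weight at least $1$.

\begin{cor}
If $I$ is a non-principal monomial ideal, then $\pd(R/I)<\frac12\cdot4^{\dim_fL_I}$.
\end{cor}

\begin{proof}
Let $d=\pd(R/I)\ge2$. By \cite{GPW}, some open interval $(\hat0,m)$ of $L_I$ has $\tilde H_{d-2}\ne0$. Let $\Delta$ be the complex on the minimal generators dividing $m$ whose faces are the sets with lcm different from $m$. The crosscut theorem \cite{Bj} gives $\HH_{d-1}(\Delta)\ne0$.

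For a vertex $(w,F)$ of $\Cr(\Delta)$, the elements $w$ and $c_F=\operatorname{lcm}F$ are incomparable. Let $S(w,F)$ be the set of linear extensions placing $w$ above $c_F$. An extension in the sets of two adjacent vertices would satisfy $c_F<w\le c_{F'}<w'\le c_F$, which is absurd. So $\chi_f(\Cr(\Delta))\le\dim_fL_I$, and Theorem~\ref{thm:cross} applies.
\end{proof}

\subsection{A question on fractional covers}

\begin{question}
Does $\reg(R/I(G))\le2\cochord_fG$ hold for every graph $G$?
\end{question}

By Example~\ref{ex:cycle}, this would be the optimal linear bound. Two weaker statements also remain unproved: a bound by a function of $\cochord_fG$ alone for all graphs, and a linear bound for bipartite graphs.

\begin{thebibliography}{99}

\bibitem{BC1} T.~B{\i}y{\i}ko\u{g}lu and Y.~Civan, \emph{Castelnuovo-Mumford regularity of graphs}, arXiv:1503.06018.

\bibitem{BC2} T.~B{\i}y{\i}ko\u{g}lu and Y.~Civan, \emph{Projective dimension of (hyper)graphs and the Castelnuovo-Mumford regularity of bipartite graphs}, arXiv:1605.02956.

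\bibitem{BC3} T.~B{\i}y{\i}ko\u{g}lu and Y.~Civan, \emph{Bounding the collapsibility number of simplicial complexes and graphs}, arXiv:2201.13046.

\bibitem{Bj} A.~Bj\"orner, \emph{Topological methods}, Handbook of Combinatorics, Elsevier, 1995, 1819--1872.

\bibitem{BS} G.~Brightwell and E.~Scheinerman, \emph{Fractional dimension of partial orders}, Order \textbf{9} (1992).

\bibitem{CKV} A.~Constantinescu, T.~Kahle and M.~Varbaro, \emph{Linear syzygies, hyperbolic Coxeter groups and regularity}, Compos. Math. \textbf{155} (2019).

\bibitem{FT} S.~Felsner and W.~T.~Trotter, \emph{Dimension, graph and hypergraph coloring}, Order \textbf{17} (2000).

\bibitem{GPW} V.~Gasharov, I.~Peeva and V.~Welker, \emph{The lcm-lattice in monomial resolutions}, Math. Res. Lett. \textbf{6} (1999).

\bibitem{Ga} F.~Gavril, \emph{The intersection graphs of subtrees in trees are exactly the chordal graphs}, J. Combin. Theory Ser. B \textbf{16} (1974).

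\bibitem{KM} G.~Kalai and R.~Meshulam, \emph{Intersections of Leray complexes and regularity of monomial ideals}, J. Combin. Theory Ser. A \textbf{113} (2006).

\bibitem{KM2} G.~Kalai and R.~Meshulam, \emph{Relative Leray numbers via spectral sequences}, arXiv:2002.06630.

\bibitem{Ka} A.~Kamibeppu, \emph{A note on lower bounds for boxicity of graphs}, arXiv:1510.05403.

\bibitem{KS} L.~Katth\"an and S.~A.~Seyed Fakhari, \emph{Two lower bounds for the Stanley depth of monomial ideals}, arXiv:1405.5450.

\bibitem{LMW} I.-J.~Lin, T.~McKee and D.~West, \emph{The leafage of a chordal graph}, Discuss. Math. Graph Theory \textbf{18} (1998).

\bibitem{Lo1} L.~Lov\'asz, \emph{On the ratio of optimal integral and fractional covers}, Discrete Math. \textbf{13} (1975).

\bibitem{Lo2} L.~Lov\'asz, \emph{Kneser's conjecture, chromatic number, and homotopy}, J. Combin. Theory Ser. A \textbf{25} (1978).

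\bibitem{NR} U.~Nagel and V.~Reiner, \emph{Betti numbers of monomial ideals and shifted skew shapes}, Electron. J. Combin. \textbf{16} (2009).

\bibitem{PYZ} C.~Pohoata, K.~Yang and S.~Zhang, \emph{Colorful Helly via induced matchings}, arXiv:2501.17149.

\bibitem{SY} S.~A.~Seyed Fakhari and S.~Yassemi, \emph{Improved bounds for the regularity of powers of edge ideals of graphs}, arXiv:1805.12508.

\bibitem{Sp} J.~Spencer, \emph{Minimal scrambling sets of simple orders}, Acta Math. Acad. Sci. Hungar. \textbf{22} (1971).

\bibitem{St} R.~Stanley, \emph{Combinatorics and commutative algebra}, 2nd ed., Birkh\"auser, 1996.

\bibitem{Vi} R.~Villarreal, \emph{Cohen-Macaulay graphs}, Manuscripta Math. \textbf{66} (1990).

\bibitem{W} R.~Woodroofe, \emph{Matchings, coverings, and Castelnuovo-Mumford regularity}, J. Commut. Algebra \textbf{6} (2014), arXiv:1009.2756.

\end{thebibliography}

\end{document}
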